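# Every Heegaard distance from one Dehn twist

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qiu, Zou and Guo determined the pairs $(g,n)$ for which a closed, or closed hyperbolic, 3-manifold has a Heegaard splitting of genus $g$ and distance exactly $n$. We give a short proof. For every $n\ge2$, the splitting comes from a high power of one Dehn twist, and its distance is computed by elementary surface topology. A single lemma gives hyperbolicity and infinitely many examples, including in distances one and two.

## 1. Introduction

**Theorem.** *Let $g\ge2$ and $n\ge1$, with $(g,n)\ne(2,1)$. Then some closed orientable 3-manifold has a Heegaard splitting of genus $g$ and distance exactly $n$. If also $(g,n)\neq(3,1)$, then infinitely many pairwise non-homeomorphic closed hyperbolic 3-manifolds have such a splitting.*

This contains Theorems 1 and 2 of Qiu–Zou–Guo [QZG]. As they recall, both exceptions are necessary.

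### Earlier work

Hempel [He] introduced the distance and showed that it is unbounded.

- Qiu, Zou and Guo proved the theorem, with "infinitely many" for $n\ge4$. To control the distance they use the bounded geodesic image theorem, the disk image theorem of Li and Masur–Schleimer, and Hempel's theorem. They also use geometrization for $n\ge3$, a separate case analysis for $n=2$, a theorem on amalgamated splittings for $n=1$, and the solution of Waldhausen's conjecture to get infinitely many manifolds.
- Ido, Jang and Kobayashi [IJK] realized all $g,n\ge2$, also using subsurface projections, the disk image theorem and Hempel's theorem. Johnson [Jo] gave a related construction for even $n$.
- Sisto [Si] gave a shorter construction for $g,n\ge3$, which also produces Haken homology spheres. It uses the bounded geodesic image theorem, hyperbolicity of curve graphs, and geometrization.
- Yoshizawa [Y], extending work of Casson and Gordon, twisted along a curve at distances $d_1,d_2\geq 2$ from two disk sets. He obtained splittings of distance between $d_1+d_2-2$ and $d_1+d_2$. When the disk sets coincide he found the exact value, which realizes every even $n$.

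Infinite hyperbolic families are also the subject of [ZQZ], which we have not been able to consult.

### What is new

We claim novelty for the proof, not the statement. It follows the twisting approach of Casson–Gordon and Yoshizawa and adds two observations.

1. A discrete intermediate value argument gives a curve $x$, disjoint from the twisting curve, that is one step closer to *both* disk sets. The twist fixes $x$. This closes the gap in Yoshizawa's estimate and treats all $n\ge2$ at once.
2. The twisting curve can be made to cross every essential annulus on one side. The examples are then Dehn fillings of one cusped hyperbolic manifold. The same argument works for $n=1$.

The twisting estimates are known in other forms [MM, MS, Y], but we prove them from scratch. We use none of the theorems named in the list above. The only deep inputs are Thurston's hyperbolization theorem for Haken manifolds and his Dehn surgery theorem. Both are also needed in [QZG], and neither is used here to compute a distance.

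## 2. Conventions and standard facts

Let $S$ be a closed oriented hyperbolic surface of genus $g\ge2$. A *curve* is an isotopy class of essential simple closed curves, represented by its geodesic. Two curves *cross* if their geometric intersection number $i(\cdot,\cdot)$ is positive, and *miss* each other otherwise. A *path* of length $n$ is a sequence of $n+1$ curves, each missing the next. This defines the distance $d$.

A *handlebody* $V$ comes with an identification $\partial V=S$. A *meridian* is a curve bounding a disk in $V$. Inside $d(\cdot,\cdot)$, the letter $V$ stands for the set of meridians, so the distance of the splitting $V\cup_SW$ is $d(V,W)$. A curve $c$ is *disk-busting* for $V$ if it crosses every meridian, that is, if $d(V,c)\ge2$. Homeomorphisms of $S$ act on handlebodies by changing the identification. We write $T_c$ for the Dehn twist about $c$.

A *good pair* is an ordered pair $(x,c)$ of disjoint curves whose union has connected complement. By the classification of surfaces, any two good pairs differ by a homeomorphism of $S$.

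A properly embedded annulus in a 3-manifold is *essential* if it is incompressible and not boundary-parallel.

We use the following standard facts. The exact distance construction needs only the first two.

**(F1)** Any two non-separating curves are joined by a sequence of curves, each meeting the next exactly once [FM, Lemma 4.5].

**(F2)** For every curve $e$ there is a homeomorphism $h$ such that no curve misses both $e$ and $h(e)$. If $(x,e)$ is a good pair, there is also a homeomorphism $h$ fixing $x$ such that only $x$ misses both $e$ and $h(e)$. (Take a high power of a pseudo-Anosov map of $S$, respectively of $S\setminus x$, so that $e$ and $h(e)$ fill that surface [FLP].)

**(F3)** An essential annulus in a handlebody is disjoint from an essential disk, obtained by boundary-compressing it. An essential annulus in the orientable $I$-bundle over a closed hyperbolic surface is isotopic to a union of fibres [Joh, §5].

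**(F4)** In an orientable irreducible Seifert manifold with non-empty boundary, a connected two-sided incompressible surface with $\chi<0$ is isotopic to one transverse to the fibres. It therefore cuts the manifold into $I$-bundles [Ja, VI.34].

**(F5)** Let $E$ be a compact orientable irreducible 3-manifold bounded by a torus. Suppose that $E$ is not Seifert fibred and that all its incompressible tori are boundary-parallel. Then its interior is hyperbolic of finite volume [T1]. Along any sequence of distinct slopes, the Dehn fillings of $E$ are eventually hyperbolic, with volumes strictly less than $\operatorname{vol}(E)$ and converging to it [T2, Chapters 5 and 6].

## 3. Twisting

Fix a curve $c$ of length $\ell$. Identify the universal cover of $S$ with the upper half-plane so that the imaginary axis $L$ covers $c$, with deck transformation $\zeta\mapsto e^\ell\zeta$.

Let $y$ be a curve crossing $c$. A lift of $y$ that crosses $L$ has endpoints $-e^{\ell u}$ and $e^{\ell v}$. Call $(u,v)$ its *coordinates*, and call $v-u$ a *twist* of $y$. There is one twist for each point of $y\cap c$, and the angle $\alpha\in(0,\pi/2]$ at that point satisfies
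$$\cos\alpha=\tanh\big(\ell\,|v-u|/2\big).$$
Let $\operatorname{tw}(y)$ be a twist of least absolute value. Thus, **if $|\operatorname{tw}(y)|$ is large, then all angles between $y$ and $c$ are small.**

The first lemma is a form of the usual properties of annular projection [MM, §2.4].

**Lemma 1.** *Let $y$ and $y'$ cross $c$.*

*(a) If $y$ misses $y'$, then each twist of $y$ is within $1$ of each twist of $y'$.*

*(b) For every $k$, we have $|\operatorname{tw}(T_c^ky)-\operatorname{tw}(y)-k|\le3$.*

*Proof.* (a) Take lifts with coordinates $(u,v)$ and $(u',v')$. For each integer $j$, the lift $(u'+j,v'+j)$ of $y'$ does not cross the lift $(u,v)$. So no integer lies strictly between $u-u'$ and $v-v'$, and these numbers differ by at most $1$.

(b) Support $T_c$ in a thin annulus around $c$. The preimage of this annulus is a union of strips. Let $R_-$ and $R_+$ be the complementary regions adjacent to the strip around $L$, on its left and right. Lift $T_c^k$ so that it is the identity on $R_-$. With the appropriate convention for the direction of $T_c$, the lift equals $\zeta\mapsto e^{k\ell}\zeta$ on $R_+$.

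On the negative real axis, in the coordinate $u$, the lift induces an increasing homeomorphism commuting with $u\mapsto u+1$. This homeomorphism fixes the ideal points of $R_-$, so it moves every $u$ by less than $1$. In the same way, the lift sends every $v$ to within $1$ of $v+k$. Hence some twist of $T_c^ky$ is within $2$ of $\operatorname{tw}(y)+k$. Now apply (a) to $T_c^ky$ and itself. ∎

The next lemma is a qualitative form of [MS, Theorem 10.1], where the proof also starts from a disk meeting $c$ minimally.

**Lemma 2.** *If $c$ is disk-busting for $V$, then $\operatorname{tw}$ is bounded on the meridians of $V$.*

*Proof.* Choose a meridian $m$ minimizing $i(m,c)$, and call this minimum $p>0$. Let $c'$ be a nearby parallel copy of $c$, disjoint from $c$ and meeting $m$ in $p$ points.

A ray running along $c$ crosses $m$ transversely and never meets $c'$. By compactness there is therefore $\theta>0$ with the following property: every geodesic ray leaving $c$ at an angle less than $\theta$ crosses $m$, at a positive time, before it meets $c'$.

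Suppose that all angles between some meridian $y$ and $c$ are less than $\theta$. Then $y$ crosses $m$. Choose disks bounded by $y$ and $m$ that meet only in arcs. An arc outermost in the first disk cuts off a subarc $w\subset y$ that meets $m$ only in its endpoints. These endpoints divide $m$ into arcs $m'$ and $m''$. The loops $w\cup m'$ and $w\cup m''$ bound disks in $V$. They are essential in $S$ because geodesics form no bigons. So both are meridians.

By the choice of $\theta$, the arc $w$ cannot meet both $c$ and $c'$. Whichever of these it avoids meets the two new meridians in only $p$ points altogether. But it meets each of them at least $p$ times, a contradiction.

So every meridian makes an angle of at least $\theta$ with $c$ somewhere, and this bounds $\operatorname{tw}$. ∎

**Lemma 3.** *Let each of $\mathcal A,\mathcal B$ be either a single curve crossing $c$, or the set of meridians of a handlebody for which $c$ is disk-busting. Fix $n$. For all large $k$, every path of length at most $n$ from $\mathcal A$ to $T_c^k\mathcal B$ contains a curve that misses $c$.*

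*Proof.* By Lemma 2, $|\operatorname{tw}|\le K$ on $\mathcal A\cup\mathcal B$ for some $K$. If every curve of the path crosses $c$, then Lemma 1 gives $k\le 2K+n+3$. ∎

**Lemma 4.** *Let $e$ be disk-busting for $V$, and let $f$ cross $e$. For all large $j$, every curve $z$ that misses $T_e^jf$ and satisfies $d(V,z)<d(V,e)$ misses both $e$ and $f$.*

*Proof.* Take a shortest path from $V$ to $z$ and append $T_e^jf$. The result has length at most $d(V,e)$, so by Lemma 3 one of its curves misses $e$. That curve is not $T_e^jf$, which crosses $e$. It does not precede $z$, since the curves before $z$ lie within $d(V,e)-2$ of $V$. So $z$ misses $e$. Then $T_e$ fixes $z$, and therefore $z$ misses $f$. ∎

## 4. Exact distance

We first record a disk-busting curve.

**Example.** Attach $g$ bands to a disk, with their ends in the cyclic order $1,2,1,2,3,3,\dots,g,g$. Leave the first band untwisted and give each of the others a half twist. The resulting surface $B$ is non-orientable and has connected boundary. The orientable $I$-bundle over $B$ is a genus $g$ handlebody $W_0$.

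Let $e_0$ be the core of the annulus over $\partial B$. Its complement in $\partial W_0$ deformation retracts to the orientation double cover of $B$. This cover is connected and $\pi_1$-injective in $W_0$. Hence $e_0$ is non-separating and disk-busting.

**Lemma 5.** *For every good pair $(x,c)$ and every $r\ge1$, there is a handlebody $V$ with $d(V,x)=r-1$ and $d(V,c)=r$.*

*Proof.* All good pairs are equivalent, so it suffices to find one such pair for $V=W_0$.

First, $d(V,\cdot)$ is unbounded. Given a disk-busting curve $e$, use (F2) to choose $f$ so that no curve misses both $e$ and $f$. By Lemma 4, for large $j$ every curve missing $T_e^jf$ is at distance at least $d(V,e)$ from $V$. Hence $d(V,T_e^jf)>d(V,e)$. Start with $e_0$ and repeat.

Now consider the graph whose vertices are the non-separating curves and whose edges are the good pairs. Two curves meeting once lie in a one-holed torus, and any non-separating curve outside that torus is adjacent to both. So the graph is connected, by (F1).

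On this graph, $d(V,\cdot)$ changes by at most $1$ along an edge and vanishes at a non-separating meridian. It is unbounded, because every curve misses a non-separating one. So on some edge it takes the values $r-1$ and $r$. ∎

**Proposition 6.** *Let $n\ge2$, let $(x,c)$ be a good pair, and let $V,W$ be handlebodies with*
$$d(V,x)=n-1,\qquad d(V,c)=n,\qquad d(W,x)=1,\qquad d(W,c)=2 .$$
*Then $d(V,T_c^kW)=n$ for all large $k$.*

*Proof.* Since $T_c$ fixes $x$, we have
$$d(V,T_c^kW)\le d(V,x)+d(x,W)=n.$$
By Lemma 3, for large $k$ a shortest path from $V$ to $T_c^kW$ contains a curve $z$ that misses $c$. Then $d(V,z)\ge d(V,c)-1=n-1$. Since $T_c$ fixes $c$, also $d(z,T_c^kW)\ge d(c,W)-1=1$. So the path has length at least $n$. ∎

Lemma 5 supplies both $V$ and $W$. **This realizes every distance $n\ge2$ in every genus $g\ge2$.**

## 5. Hyperbolicity

To get hyperbolic manifolds, we choose $W$ more carefully.

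**Lemma 7.** *There are a handlebody $W$ and a good pair $(x,c)$ such that $d(W,x)=1$, $d(W,c)=2$, and no essential annulus in $W$ is disjoint from $c$.*

*Proof.* Take $W=W_0$ and $e=e_0$. Let $\gamma_i\subset B$ be the simple loop running once over band $i$, and let $m_i$ be the meridian over the co-core of that band. Let $x$ be one of the two lifts of $\gamma_1$ to $\partial W$.

The curve $x$ meets $m_1$ once and misses $m_2$. So $x$ is primitive in $H_1(W)$, and $d(W,x)=1$. The preimage of $\gamma_2$ misses $e$ and meets $x$ once, so $(x,e)$ is a good pair.

By (F2), choose $h$ fixing $x$ so that only $x$ misses both $e$ and $h(e)$. Put $c=T_e^jh(e)$ with $j$ large. Then $(x,c)$ is a good pair, since it is the image of $(x,e)$ under $T_e^jh$. Lemma 4 gives:

$(*)$ *The only curve $z$ that misses $c$ and has $d(W,z)\le1$ is $x$.*

In particular no meridian misses $c$, so $d(W,c)=2$.

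Suppose that $A$ is an essential annulus disjoint from $c$. By (F3) and $(*)$, both components of $\partial A$ are isotopic to $x$. So they cobound an annulus $A'\subset S$. Since $H_2(W;\mathbb Z/2)=0$, the closed surface $A\cup A'$ bounds a region $U\subset W$, and hence is a torus.

As $A$ is incompressible, $U$ is irreducible and $\pi_1U$ embeds in the free group $\pi_1W$. So $U$ is a solid torus. The class of $x$ is primitive in $H_1(W)$, so it generates $H_1(U)$. Thus $A$ is parallel to $A'$ across $U$, a contradiction. ∎

The next lemma is a gluing argument of a standard kind; compare [My].

**Lemma 8.** *Let $X$ and $Y$ be compact orientable irreducible 3-manifolds without incompressible tori, both with boundary the closed connected surface $\Sigma$ of genus at least $2$. Let $c\subset\Sigma$ be a non-separating curve such that*

1. *no essential disk in $X$ or $Y$ is disjoint from $c$;*
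2. *no essential annulus in $X$ has a boundary component isotopic to $c$;*
3. *no essential annulus in $Y$ is disjoint from $c$.*

*Let $M_k$ be obtained by gluing $X$ to $Y$ by $T_c^k$. Then $M_k$ is hyperbolic for all large $k$, and each homeomorphism type occurs for only finitely many $k$.*

*Proof.* Let $E$ be the exterior of the knot $c$ in $M_0$. Then $M_k$ is the Dehn filling of $E$ of slope $\pm1/k$, in the framing given by $\Sigma$. By Mostow rigidity, volume is a topological invariant. So it suffices to check the hypotheses of (F5).

*Irreducibility.* The connected surface $F=\Sigma\cap E$ is incompressible by (1), and it cuts $E$ into copies of $X$ and $Y$. Hence $E$ is irreducible.

*Tori.* Let $Q\subset E$ be an incompressible torus, isotoped to meet $F$ minimally. It cannot lie in $X$ or $Y$, so $F$ cuts it into incompressible annuli lying alternately in $X$ and $Y$. By minimality, none of them is parallel into $F$. So each is either essential or parallel to an annulus of $\Sigma$ containing $c$.

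By (3), the annuli in $Y$ are of the second kind. Hence all curves of $Q\cap F$ are isotopic to $c$. By (2), the annuli in $X$ are then of the second kind too. On each side, the annuli are therefore nested around $c$, and the innermost one is bounded by the two curves of $Q\cap F$ adjacent to $c$. These two innermost annuli form a torus, which must be all of $Q$. It bounds a regular neighbourhood of $c$, so $Q$ is boundary-parallel in $E$.

*Seifert fibrations.* Suppose that $E$ is Seifert fibred. By (F4), $Y\cap E$ is an $I$-bundle with horizontal boundary $F$. Its base has one boundary component and negative Euler characteristic, so it contains a two-sided non-separating simple loop. The annulus over this loop is incompressible and non-separating in $Y$, and is disjoint from $c$. This contradicts (3). ∎

**Proof of the Theorem for $n\ge2$.** Take $W$ and $(x,c)$ from Lemma 7. Take $V$ from Lemma 5 with $r=n$. By Proposition 6, the genus $g$ splitting $V\cup_ST_c^kW$ has distance $n$ for all large $k$.

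Apply Lemma 8 with $X=V$ and $Y=W$. Condition (1) holds because $c$ is disk-busting on both sides. Condition (2) follows from this and (F3). Condition (3) is part of Lemma 7. So these splittings include splittings of infinitely many different hyperbolic manifolds. ∎

## 6. Distance one

Let $g\ge3$. Let $N$ be the connected sum of $g-1$ projective planes, and let $X$ be the orientable $I$-bundle over $N$. Then $X$ is irreducible, and its boundary $\Sigma$ is incompressible. The surface $\Sigma$ is the orientation double cover of $N$ and has genus $g-2$.

**Lemma 9.** *Glue two copies $X_1,X_2$ of $X$ by a homeomorphism acting trivially on $H_1(\Sigma;\mathbb Z/2)$. The resulting manifold $M$ has a Heegaard splitting of genus $g$ and distance $1$.*

*Proof.* We use the standard amalgamated splitting. Let $P_i\subset X_i$ be the preimage of a small disk in $N$, chosen so that $P_1\cap P_2=\emptyset$. Put
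$$V=\overline{X_1\setminus P_1}\cup P_2,\qquad W=\overline{X_2\setminus P_2}\cup P_1 .$$
Each is a genus $g-1$ handlebody with a 1-handle attached. So $M=V\cup W$ is a genus $g$ splitting. The co-cores of $P_1$ and $P_2$ are disjoint essential disks on opposite sides, so the distance is at most $1$.

Use coefficients in $\mathbb Z/2$. The space $H_1(X)$ has dimension $g-1$. The image of $\iota\colon H_1(\Sigma)\to H_1(X)$ lies in the kernel of the orientation character of $N$, so it has dimension at most $g-2$. By Mayer–Vietoris, $H_1(M)$ is the quotient of $H_1(X)\oplus H_1(X)$ by the elements $(\iota a,\iota a)$. Hence
$$\dim H_1(M)\ge2(g-1)-(g-2)=g .$$
So $M$ has no splitting of genus less than $g$.

If the distance were $0$, some sphere would meet the Heegaard surface in a single essential curve. Since $X$ is irreducible and $\Sigma$ is incompressible, $M$ is irreducible, so this sphere bounds a ball. Replacing the part of the Heegaard surface in that ball by a disk gives a splitting of smaller genus, a contradiction. ∎

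**Proof of the Theorem for $n=1$.** For $g=3$, apply Lemma 9 to the identity map.

Let $g\ge4$. Give $\Sigma$ a hyperbolic metric lifted from $N$, and let $\tau$ be the covering involution. We find a non-separating curve $c$ that crosses every curve $y$ with $i(y,\tau y)=0$.

Let $\langle\cdot,\cdot\rangle$ be the intersection form on $H_1(\Sigma;\mathbb Z)$. Since $\tau$ is an orientation-reversing involution, the form $\langle a,\tau b\rangle$ is symmetric and non-degenerate. So $\langle a,\tau a\rangle\ne0$ for some primitive class $a$. A curve $e$ representing $a$ is non-separating and crosses $\tau e$.

By (F2), choose a non-separating curve $f$ such that no curve misses both $e$ and $f$. Put $c=T_e^jf$. Then no curve misses both $e$ and $c$.

Let $y$ be any curve missing $c$. It crosses $e$, and Lemma 1, applied to twists about $e$, gives
$$\operatorname{tw}(y)\ge j+\operatorname{tw}(f)-4.$$
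So if $j$ is large, independently of $y$, then $y$ meets $e$ at a very small angle and follows $e$ closely for a full turn in each direction. Likewise $\tau y$ follows $\tau e$. Therefore $y$ crosses $\tau y$ near a crossing point of $e$ and $\tau e$. Thus $c$ has the required property.

By (F3), the boundary of an essential annulus in $X$ is isotopic to a disjoint union $y\cup\tau y$. So both of its components cross $c$. Also, $X$ has no essential disks, and it has no incompressible tori because $\pi_1N$ contains no $\mathbb Z^2$. Hence Lemma 8 applies with $Y=X$, and the manifolds $M_{2k}$ include infinitely many different hyperbolic manifolds.

Finally, $T_c^{2k}$ acts trivially on $H_1(\Sigma;\mathbb Z/2)$. By Lemma 9, each $M_{2k}$ has a splitting of genus $g$ and distance $1$. ∎

## References

[FLP] A. Fathi, F. Laudenbach, V. Poénaru, *Travaux de Thurston sur les surfaces*, Astérisque 66–67 (1979).

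[FM] B. Farb, D. Margalit, *A Primer on Mapping Class Groups*, Princeton University Press, 2012.

[He] J. Hempel, 3-manifolds as viewed from the curve complex, *Topology* 40 (2001), 631–657.

[IJK] A. Ido, Y. Jang, T. Kobayashi, Heegaard splittings of distance exactly $n$, *Algebr. Geom. Topol.* 14 (2014); arXiv:1210.7627.

[Ja] W. Jaco, *Lectures on Three-Manifold Topology*, CBMS Regional Conference Series 43, AMS, 1980.

[Jo] J. Johnson, Non-uniqueness of high distance Heegaard splittings, arXiv:1308.4599.

[Joh] K. Johannson, *Homotopy Equivalences of 3-Manifolds with Boundaries*, Lecture Notes in Mathematics 761, Springer, 1979.

[MM] H. Masur, Y. Minsky, Geometry of the complex of curves II: Hierarchical structure, *Geom. Funct. Anal.* 10 (2000), 902–974.

[MS] H. Masur, S. Schleimer, The geometry of the disk complex, *J. Amer. Math. Soc.* 26 (2013), 1–62; arXiv:1010.3174.

[My] R. Myers, Simple knots in compact, orientable 3-manifolds, *Trans. Amer. Math. Soc.* 273 (1982), 75–91.

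[QZG] R. Qiu, Y. Zou, Q. Guo, The Heegaard distances cover all nonnegative integers, *Pacific J. Math.* 275 (2015), 231–255; arXiv:1302.5188.

[Si] A. Sisto, Many Haken Heegaard splittings, arXiv:1611.00066.

[T1] W. Thurston, Three-dimensional manifolds, Kleinian groups and hyperbolic geometry, *Bull. Amer. Math. Soc.* 6 (1982), 357–381.

[T2] W. Thurston, *The Geometry and Topology of Three-Manifolds*, Princeton lecture notes, 1978–1980.

[Y] M. Yoshizawa, High distance Heegaard splittings via Dehn twists, *Algebr. Geom. Topol.* 14 (2014); arXiv:1212.1199.

[ZQZ] F. Zhang, R. Qiu, Y. Zou, Infinitely many hyperbolic 3-manifolds which admit distance-$d$ and genus-$g$ Heegaard splittings, *Geom. Dedicata* (2016). Cited from memory.
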